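\documentclass[aps,prl,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\eg}{\epsilon_\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{{\rm Li}_2}

\begin{document}

\title{Isolation dependence of photon pair production with two jets\\
at next-to-next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive how the cross section for two photons and two jets depends on the
photon isolation criterion through next-to-next-to-leading order (NNLO) in QCD.
The result holds for narrow cones, includes all terms linear in the isolation
energy, and covers smooth, hybrid and fixed cones. It converts smooth cone
predictions to the experimental definition without any two-loop amplitude.
The new ingredient is the cone fragmentation function at order
$\alpha\alpha_s$ beyond leading power in the isolation energy, which we obtain
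in closed form for the fixed cone and the standard smooth cone. For realistic
parameters the new terms can exceed the known leading-power term. The
calculation is analytic, and no hadronic cross section is evaluated.
\end{abstract}

\maketitle

Events with two photons and two jets give access to Higgs boson production by
vector boson fusion, and to the structure of its coupling to the weak
bosons~\cite{prz}. The QCD continuum in this final state is an irreducible
background and is also measured in its own right~\cite{atlas}. A precise
comparison with data requires that theory and experiment define a photon in the
same way.

The next-to-leading order (NLO) corrections to this continuum were first
computed by Gehrmann, Greiner and Heinrich~\cite{ggh}. Later work added a third
jet~\cite{bgy} and the loop-induced gluon channel~\cite{blackhat}. These
calculations use the smooth isolation cone~\cite{frixione}, whereas measurements
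use a fixed cone. At lower multiplicity, photon pairs are now known to third
order~\cite{n3lo}, and with one jet to NNLO~\cite{aaj}. The fixed cone has been
implemented numerically at NNLO for one photon with up to one jet and for
inclusive pairs~\cite{realistic}. For a pair with two jets NLO is still the
highest order, since two-loop six-point QCD amplitudes are only beginning to
become available~\cite{sixgluon}.

The dependence on the isolation can be computed without those amplitudes. For a
small cone radius $R$ it factorizes from the hard
process~\cite{cfgp,bbs,bfx}. The closest earlier work is that of Becher, Favrod
and Xu~\cite{bfx}, who computed the resulting cone fragmentation function at
order $\alpha$. They also obtained an NNLO conversion between smooth and fixed
cones in the limit where the admitted energy fraction $\eg$ tends to zero.
That limit discards all quarks inside the cone, and with them photon
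fragmentation. These effects are of order $\eg$, and they make up the whole
narrow-cone conversion at NLO. In this letter we compute them at NNLO. The
result is given in Eqs.~(\ref{delta}) and (\ref{main})--(\ref{c0}). To our
knowledge its terms linear in $\eg$ are new, apart from those that contain the
non-perturbative fragmentation functions.

We describe an isolation criterion by a profile. Let $p_T$ be the transverse
momentum of the photon, $r$ the distance from it in rapidity and azimuth, and
$t=r^2/R^2$. The photon is isolated if, for every $t\le1$, the hadronic
transverse energy within the distance $r$ is below $E(t)\,p_T$. The profile $E$
is non-decreasing and piecewise smooth, with $E(1)=\eg$. The fixed cone has
$E=\eg$, and for small $R$ the cone of Ref.~\cite{frixione} has $E=\eg t^n$.
We call a profile smooth if it vanishes like a positive power of $t$ at $t=0$.
This includes hybrid isolation~\cite{hybrid}. Throughout we write
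\begin{displaymath}
\bar z=1-z,\qquad L=\ln\eg,\qquad a_s=\frac{\alpha_s}{2\pi},\qquad
a_q=\frac{\alpha Q_q^2}{2\pi},\qquad P(z)=\frac{1+\bar z^2}{z}.
\end{displaymath}
A bar denotes one minus the variable in all other cases too.

We take $R$ to be small compared with the jet radius and the separation cuts.
The factorization theorem of Refs.~\cite{bbs,bfx}, applied to each photon, states
that up to power corrections in $R$
\begin{equation}
d\sigma=\sum_{i,j=\gamma,q,\bar q,g}d\hat\sigma_{ij}\otimes F_i\otimes F_j ,
\qquad F_\gamma=\delta(\bar z).
\end{equation}
Here $d\hat\sigma_{ij}$ is the $\overline{\rm MS}$ cross section for two jets and
the identified particles $i,j$. Each of these yields a photon with momentum
fraction $z$ and a collinear hadronic remnant with fraction $\bar z$, and the
cuts act on both. Only the cone fragmentation functions $F_i(z)$ depend on the
profile. We count the photon fragmentation functions $D_p$ as order $\alpha$ and
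expand $F_p=F_p^{(0)}+a_sF_p^{(1)}$ for a parton $p$. In the difference $\Delta$
between two criteria $d\hat\sigma_{\gamma\gamma}$ cancels, and through NNLO
\begin{equation}
\Delta\,d\sigma=\sum_p\Big[\big(d\hat\sigma^{\rm LO}_{\gamma p}
+d\hat\sigma^{\rm NLO}_{\gamma p}\big)\otimes\Delta F^{(0)}_p
+a_s\,d\hat\sigma^{\rm LO}_{\gamma p}\otimes\Delta F^{(1)}_p\Big]
+\sum_{p,p'}d\hat\sigma^{\rm LO}_{pp'}\otimes
\Delta\big(F^{(0)}_pF^{(0)}_{p'}\big).
\label{delta}
\end{equation}
The label NLO denotes the correction alone, and the first sum covers both
photons. The hard factors need only tree amplitudes and the known one-loop
amplitudes for a photon and three jets~\cite{a3j}.

We set the fragmentation scale to $\mu=Rp_T$. At another scale $\Delta F_i$ gains
$a_s\ln(\mu^2/R^2p_T^2)\sum_jP_{ji}\otimes\Delta F_j^{(0)}$, where $P_{ji}$ is the
Altarelli--Parisi kernel for $i\to j$. The lowest order is~\cite{bfx}
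\begin{equation}
F^{(0)}_q=-a_q\big[P(z)\ln(\bar z^2t_0)+z\big],\qquad F_g^{(0)}=0 .
\label{lo}
\end{equation}
Here $t_0$ is the smallest $t$ with $E(t)\ge\bar z/z$, and $t_0=1$ if there is
none. For the fixed cone, Eq.~(\ref{lo}) is replaced by $F_p^{(0)}=D_p(z)$ when
$\bar z/z<\eg$. It remains to find $\Delta F^{(1)}_p$. We treat it as a
distribution on weights that are smooth near $z=1$, and we drop terms of order
$\eg^2$ times logarithms.

Three splitting processes contribute,
\begin{displaymath}
q\to\gamma q\ \ \mbox{(one loop)},\qquad q\to\gamma qg,\qquad g\to\gamma q\bar q .
\end{displaymath}
We work in $4-2\ep$ dimensions and absorb $(4\pi)^\ep/\Gamma(1-\ep)$ into each
coupling, which leaves $\overline{\rm MS}$ finite parts unchanged. Configurations
with an empty cone do not depend on the profile and are omitted. Let the quark
and the gluon have transverse energies $xp_T$ and $yp_T$, and squared distances
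$tR^2$ and $uR^2$ from the photon. Let $vR^2$ be their squared distance from each
other. It is convenient to define
\begin{equation}
\langle g\rangle=(1-\ep)\int_0^1\frac{dt}{t^{1+2\ep}}\int_0^{E(t)}dx\,g(x,t).
\end{equation}
At lowest order a quark in the cone then contributes
$a_q\langle t^\ep x^{-2\ep}\rangle\,\delta(\bar z)$.

The one-loop splitting function~\cite{oneloop} follows from the tree-level one,
$P-\ep z$, by the replacement
\begin{displaymath}
P-\ep z\to a_sC_F\frac{c_\Gamma\cos\pi\ep}{(xt)^\ep}
\left\{\frac{2(P-\ep z)}{\ep^2}\Big[1-{}_2F_1\big(1,-\ep;1-\ep;-\tfrac1x\big)\Big]
-\frac{1-\ep z}{1-2\ep}\right\},
\end{displaymath}
with $c_\Gamma=\Gamma(1+\ep)\Gamma^3(1-\ep)/\Gamma(1-2\ep)$. For small $x$ the
hypergeometric function tends to $x^{-\ep}\pi\ep/\sin\pi\ep$. In units of
$a_qa_sC_F$, which we use for all quark-initiated terms, the virtual contribution
is therefore
\begin{gather}
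\delta(\bar z)\,\big\langle V_1x^{-3\ep}+V_2x^{-4\ep}\big\rangle ,\label{virt}\\
V_1=\frac2{\ep^2}-1-6\zeta_2-(2+4\zeta_3)\ep+O(\ep^2),\qquad
V_2=-\frac2{\ep^2}+4\zeta_2+4\zeta_3\ep+O(\ep^2).\nonumber
\end{gather}

Real radiation from a quark is governed by the abelian triple-collinear
function~\cite{cg}
\begin{align*}
\hat P={}&\frac{s^2z_3}{2s_{13}s_{23}}
\left[\frac{1+z_3^2-\ep(z_1^2+z_2^2)}{z_1z_2}-\ep(1+\ep)\right]
+(1-\ep)\left[\ep-(1-\ep)\frac{s_{23}}{s_{13}}\right]\\
&+\frac s{s_{13}}\left[\frac{z_3\bar z_1+\bar z_2^3
-\ep\bar z_2(z_1^2+z_1z_2+z_2^2)}{z_1z_2}+\ep^2(1+z_3)\right]
+(1\leftrightarrow2).
\end{align*}
In our variables $(z_1,z_2,z_3)=z\,(1,y,x)$ with $z=1/(1+x+y)$. The invariants
are $s_{13}=xt$, $s_{12}=yu$ and $s_{23}=xyv$ in units of $R^2p_T^2$, and $s$ is
their sum. With $W=xy\hat P/[(1-\ep)s^2]$, the emission probability is the
azimuthal average of
\begin{displaymath}
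(1-\ep)\,z^{2-2\ep}(xy)^{-2\ep}(tu)^{-\ep}\,W\,dx\,dy\,dt\,du .
\end{displaymath}
A parton inside the cone is soft, with energy fraction at most $\eg$. A parton
outside it can be soft or hard. We expand in both regions and add the
results~\cite{regions}. The three limits needed, the last two at fixed $z$, are
\begin{align}
x,y\to0:\quad W&\to\frac2{ytv}+\frac{v-t-u}{tv\,(xt+yu)}
+\frac{(1-\ep)\,yu}{v\,(xt+yu)^2},\label{ss}\\
x\to0:\quad W&\to\frac1{\bar z}\left[\frac{1+\ep z\bar z}{tv}
+\frac{z^2-\ep\bar z}{tu}+\frac{\bar z^2-\ep z}{uv}\right],\label{sq}\\
y\to0:\quad W&\to\frac{2P(z)}{ytv}+\frac{1+\bar z^2}{\bar z}\,
\frac{v-t-u}{t^2v}+O(\ep).\label{sg}
\end{align}
The first limit is uniform in the angles. The other two are uniform when the soft
parton is the one nearer to the photon, which is where we use them.

We label the nearer parton by $(x_1,t_1)$ and the farther one by $(x_2,t_2)$, and
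set $\rho=t_1/t_2$. The azimuthal average of $t_2/v$ is
\begin{displaymath}
f(\rho)={}_2F_1(1,1+\ep;1-\ep;\rho)=\bar\rho^{\,-1-2\ep}\,[1+O(\ep^2)].
\end{displaymath}
Termwise integration and Gauss's summation formula give, exactly in $\ep$,
\begin{equation}
\int_0^1d\rho\,\rho^{-1+\ep}f=-\int_0^1d\rho\,\rho^{-\ep}f=\frac1{2\ep}.
\label{gauss}
\end{equation}
Summed over the two orderings, Eq.~(\ref{ss}) takes the simple form
\begin{equation}
t_2^2W\to\frac{2f}{\rho x_2}+\frac{2f}{x_1}+\frac{h}{\rho x_1+x_2},\qquad
h=-(3+\ep)f+\frac{1+\rho-\bar\rho^2f}{\rho}.
\label{sum}
\end{equation}
Its angular measure is
$t_2^{-1-2\ep}\rho^{-\ep}dt_2\,d\rho=t_1^{-1-2\ep}\rho^{\ep}dt_1\,d\rho$.

Suppose first that both partons are inside the cone. Put $X=x_1+x_2$,
$\xi=x_1/X$ and $\omega=E(t_1)/E(t_2)$. Isolation requires $X<mE(t_2)$ with
$m=\min(1,\omega/\xi)$. We replace $m$ by $\omega$ in the first term of
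Eq.~(\ref{sum}) and by $1$ in the other two. These replacements are exact at every
singularity, namely at $\xi=1$ for the first term, at $\xi=0$ for the second, and
at $\rho=1$ for all three. The error is thus finite. Integrating it over $\xi$ at
$\ep=0$ gives $Y\delta(\bar z)$, where
\begin{align}
Y&=\int_0^1\frac{dt}t\,E(t)\int_0^1\frac{d\rho}{\bar\rho}\;
U\Big(\rho,\frac{E(\rho t)}{E(t)}\Big),\label{Y}\\
U(\rho,\omega)&=-\frac2\rho(\omega\ln\omega+\bar\omega\ln\bar\omega)
+2(\bar\omega+\ln\omega)
+(1+2\rho)\Big[\omega\ln\omega+\frac\tau{\bar\rho}\ln\frac\tau\rho\Big],
\qquad\tau=1-\omega\bar\rho .\nonumber
\end{align}
For the fixed cone $\omega=1$ and $Y=0$.

After the replacements, the first two terms of Eq.~(\ref{sum}) each have the
$\xi$ integral $-b/\ep$, with
$b=\Gamma^2(1-2\ep)/\Gamma(1-4\ep)=1-4\zeta_2\ep^2-16\zeta_3\ep^3+\dots$. We
integrate the first at fixed $t_1=t$ over $t<\rho<1$, and the other two at fixed
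$t_2=t$ over $0<\rho<1$. By Eq.~(\ref{gauss}) their sum is
\begin{equation}
\delta(\bar z)\Big\langle x^{-4\ep}\Big[\frac{b\,t^\ep}{\ep^2}
+\frac{b\,\phi(t)}\ep+N\Big]\Big\rangle,\qquad
\phi(t)=\int_0^td\rho\,\rho^{\ep-1}(f-1).
\label{inin}
\end{equation}
The constant is $N=\int_0^1d\rho\,\rho^{-\ep}hK$, with
\begin{displaymath}
K(\rho)=\int_0^1\frac{d\xi\,(\xi\bar\xi)^{-2\ep}}{1-\xi\bar\rho}
=\frac{-\ln\rho+\ep\,[4\Li(\bar\rho)+\ln^2\rho]}{\bar\rho}+O(\ep^2),
\qquad K(1)=\frac b{1-4\ep}.
\end{displaymath}
Subtracting $K(1)$ under the integral gives
$\int\rho^{-\ep}fK=-K(1)/(2\ep)+1+(6+\zeta_2)\ep$. The second part of $h$ equals
$2+2\ep\,\bar\rho\ln\bar\rho/\rho+O(\ep^2)$ and contributes
$2\zeta_2+14\zeta_3\ep$. Hence
\begin{equation}
N=\frac3{2\ep}+\frac72+2\zeta_2+(7-9\zeta_2+14\zeta_3)\,\ep+O(\ep^2).
\end{equation}

Suppose next that only the nearer parton is inside the cone, so that $t_1=t$,
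$x_1<E(t)$ and $0<\rho<t$. If the outer parton is soft, we integrate
Eq.~(\ref{sum}) over $0<x_2<\infty$. The first two terms are scaleless, and the
third gives
\begin{equation}
\delta(\bar z)\,\frac\pi{\sin2\pi\ep}
\Big\langle x^{-4\ep}\int_0^td\rho\,\rho^{-\ep}h\Big\rangle .
\label{insoft}
\end{equation}
If the outer parton is hard, the first term of Eq.~(\ref{sg}) gives a
profile-independent piece plus $A\,P(z)$, with
\begin{equation}
A=-2\int_0^1\frac{dt}t\,\ln\bar t\,\ln E(t).
\label{A}
\end{equation}
This is the leading-power term, first computed in Ref.~\cite{bfx}.

The other terms with a hard outer parton are linear in $\eg$. We separate from
Eq.~(\ref{sq}) its large-angle part $p_{qq}(z;\ep)/(C_Ftu)$, where $p_{ji}(z;\ep)$
is the unregularized splitting kernel in $4-2\ep$ dimensions. At $\ep=0$ the rest
of Eqs.~(\ref{sq}) and (\ref{sg}) averages to
$(1+\bar z^2)(1-2\rho)/(\bar z\bar\rho\,t_2^2)$. Its coefficient at the endpoint
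$\bar z^{-1-2\ep}$ is needed beyond $\ep=0$. It is the $\xi^0$ term of
Eq.~(\ref{sum}) multiplied by the measure factor $\bar\xi^{-2\ep}$, less the
large-angle part $2/\rho$, and equals $2(f-1)/\rho+h+4\ep f$. With
$w(t)=2t+\ln\bar t$ we obtain
\begin{equation}
\langle t^\ep x^{-2\ep}\rangle\frac{\bar z^{-2\ep}p_{qq}(z;\ep)}{C_F\,\ep}
+\langle w\rangle\frac{1+\bar z^2}{\bar z_+}
-\frac{\delta(\bar z)}{2\ep}\Big\langle x^{-2\ep}\Big[2\phi(t)
+\int_0^td\rho\,\rho^\ep(h+4\ep f)\Big]\Big\rangle .
\label{inhard}
\end{equation}
For $g\to\gamma q\bar q$, the soft-quark limit of Eq.~(40) of Ref.~\cite{cg}
reduces to $p_{qg}(z;\ep)/(tu)$. This channel therefore gives only the first term
of Eq.~(\ref{inhard}), with $p_{qg}$ in place of $p_{qq}$. Two soft quarks in the
cone contribute at order $\eg^2$.

Mass factorization adds $-(a_s/\ep)\sum_jP_{ji}\otimes F_j^{(0)}$. It combines
with the large-angle terms through
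\begin{equation}
\frac{\bar z^{-2\ep}p_{ji}(z;\ep)-P_{ji}(z)}\ep
=J_{ji}(z)-\delta_{ij}\,\delta(\bar z)
\Big(\frac{T_i^2}{\ep^2}+\frac{\gamma_i}\ep\Big)+O(\ep).
\label{ren}
\end{equation}
Here $T_q^2=C_F$, $T_g^2=C_A$, $\gamma_i$ is the coefficient of $\delta(\bar z)$
in $P_{ii}$, so that $\gamma_q=3C_F/2$, and
\begin{align*}
J_{qq}&=-C_F\Big[2(1+z^2)\Big(\frac{\ln\bar z}{\bar z}\Big)_++\bar z\Big],&
J_{qg}&=-2T_R\big[(z^2+\bar z^2)\ln\bar z+z\bar z\big],\\
J_{gq}&=-C_F\big[2P(z)\ln\bar z+z\big],&
J_{gg}&=-4C_A\frac{(1-z\bar z)^2}z\Big(\frac{\ln\bar z}{\bar z}\Big)_+ .
\end{align*}
The $\delta(\bar z)$ terms of Eqs.~(\ref{virt}), (\ref{inin}), (\ref{insoft}),
(\ref{inhard}) and (\ref{ren}) add up to $\langle G+H\rangle$, where
\begin{align}
G&=t^\ep\Big[\frac{b\,x^{-4\ep}}{\ep^2}
-\Big(\frac1{\ep^2}+\frac3{2\ep}\Big)x^{-2\ep}\Big]
+V_1x^{-3\ep}+(V_2+N)\,x^{-4\ep},\label{G}\\
H&=-w(t)\ln x+2t(1-\ln t)+(2-3\ln t)\ln\bar t-3\Li(t)+O(\ep).\label{H}
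\end{align}
The function $H$ collects the integrals over $0<\rho<t$. Their poles cancel among
themselves, and $H$ vanishes at $t=0$. The poles of $G$ also cancel at each $x$
and $t$, leaving
\begin{equation}
G_0=-\ln^2x-(3+2\ln t)\ln x-\tfrac32\ln t+\tfrac52-4\zeta_2 .
\label{G0}
\end{equation}
For a smooth profile the $t$ integral converges, and the calculation is complete.

For the fixed cone the $t$ integral of $G$ produces further poles, which must
cancel against the bare fragmentation function
\begin{displaymath}
D_i^B=D_i+\frac{a_s}\ep\sum_jP_{ji}\otimes D_j+\delta_{iq}\,a_q
\Big[\frac P\ep+\frac{a_s}{2\ep^2}P_{qq}\otimes P+\frac{a_s}{2\ep}P^{(1)}\Big].
\end{displaymath}
The timelike two-loop kernel~\cite{p1} behaves as
$P^{(1)}\to C_F(\ln^2\bar z+2\ln\bar z+4-8\zeta_2)$ for $z\to1$. We have omitted
gluon counterterms that vanish at $z=1$, and we assume that $D_i$ grows at most
logarithmically there. Integrated over the admitted range,
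$P_{ii}\otimes D_i$ becomes
\begin{displaymath}
\int_0^{\eg}dx\,D_i(1-x)\big[2T_i^2\ln(\eg-x)+\gamma_i\big].
\end{displaymath}

A parton may also radiate before it fragments. If the fragmentation leaves the
hadronic fraction $x$ in the cone, the emission is vetoed only when it lies inside
the cone and has $y>\eg-x$. The integral over all angles is scaleless. The admitted
emission therefore equals the emission outside the cone with $y>\eg-x$, which is
\begin{equation}
a_s\sum_j\int_0^{\eg}dx\,D_j^B(1-x)\Big[\frac{\bar z^{-2\ep}p_{ji}(z;\ep)}\ep
+\delta_{ij}\,\delta(\bar z)\frac{T_i^2}{\ep^2}(\eg-x)^{-2\ep}\Big].
\label{frag}
\end{equation}
Together with Eq.~(\ref{ren}) and the counterterms, the terms containing $D_j$ are
finite. They form the narrow-cone limit of the known NLO fragmentation
contribution~\cite{cfgp} and appear in Eq.~(\ref{fixed}) below.

We integrate $G$ using $\int_0^1dt\,t^{-1-k\ep}=-1/(k\ep)$ and add the terms of
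$D^B_q$ proportional to $a_q$. The coefficient of $\eg\delta(\bar z)$ is then
\begin{equation}
c_0=\frac{S_2\eg^{-2\ep}+S_3\eg^{-3\ep}+S_4\eg^{-4\ep}-1}{\ep^3}
+\frac{L-\frac74}{\ep^2}+\frac{L^2+4-8\zeta_2}{2\ep}+\frac{\langle H\rangle}{\eg},
\label{poles}
\end{equation}
where, to the order required,
\begin{align*}
S_2&=2+\tfrac92\ep+\tfrac{15}2\ep^2+15\ep^3,\\
S_3&=-1-2\ep-\big(\tfrac{11}2-3\zeta_2\big)\ep^2-(16-6\zeta_2-2\zeta_3)\ep^3,\\
S_4&=-\tfrac34\ep-(4-\zeta_2)\ep^2
-\big(\tfrac{71}4-\tfrac{15}2\zeta_2-7\zeta_3\big)\ep^3,\\
\langle H\rangle/\eg&=(\zeta_2-2)L+6-3\zeta_2-6\zeta_3 .
\end{align*}
The series $S_2$ includes a term $1/(1-2\ep)$ from Eq.~(\ref{frag}). All poles in
Eq.~(\ref{poles}) cancel. This is a strong check: the real and virtual terms were
computed without reference to $P^{(1)}$, and they reproduce its logarithms and its
constant $4-8\zeta_2$.

Collecting all contributions, we obtain at $\mu=Rp_T$
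\begin{equation}
F_i^{(1)}=\bar F_i(z)+\sum_j\Omega_jJ_{ji}(z)+\Gamma_i\,\delta(\bar z)
+\delta_{iq}\,a_qC_F\Big[A\,P(z)+B\,\frac{1+\bar z^2}{\bar z_+}\Big]
+O(\eg^2).
\label{main}
\end{equation}
The function $\bar F_i$ does not depend on the profile and drops out of
Eq.~(\ref{delta}). The sum runs over quarks, antiquarks and the gluon, and
antiquarks are treated like quarks. The coefficient $A$ is given by
Eq.~(\ref{A}), and $B=\langle w\rangle$. From here on all averages are taken at
$\ep=0$. For any smooth profile,
\begin{equation}
\Omega_q=a_q\langle1\rangle,\qquad
\Gamma_q=a_qC_F\big(\langle G_0+H\rangle+Y\big),\qquad\Omega_g=\Gamma_g=0 ,
\label{smooth}
\end{equation}
with $G_0$, $H$ and $Y$ from Eqs.~(\ref{G0}), (\ref{H}) and (\ref{Y}).

The profile used in Refs.~\cite{ggh,bgy} is $E=\eg t$. For it we find
$\langle G_0+H\rangle=\eg(-L^2+3L-7-3\zeta_2)$. In $Y/\eg$ the term with
$\tau=1-\rho+\rho^2$ gives $7\pi/\sqrt3-\frac92-\frac{10}3\zeta_2$, and the
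others give $\frac{11}2-\zeta_2$. Thus
\begin{gather}
A=2\zeta_2L-2\zeta_3,\qquad B=0,\qquad\Omega_q=a_q\eg,\qquad
\Gamma_q=a_qC_F\,\eg\,c_1,\nonumber\\
c_1=-L^2+3L-6-\frac{11\pi^2}9+\frac{7\pi}{\sqrt3}.\label{c1}
\end{gather}
For the fixed cone, $A=2\zeta_2L$, $B=(2-\zeta_2)\eg$ and
\begin{gather}
\begin{aligned}
\Omega_i&=\int_0^{\eg}dx\,D_i(1-x)+\delta_{iq}\,a_q\eg(2L-1),\\
\Gamma_i&=2T_i^2\int_0^{\eg}dx\,D_i(1-x)\ln^2(\eg-x)
+\delta_{iq}\,a_qC_F\,\eg\,c_0,
\end{aligned}\label{fixed}\\
c_0=\frac{11}6L^3-6L^2+\Big(\frac{31}2-2\pi^2\Big)L
-\frac{51}4+\frac{7\pi^2}4+3\zeta_3 .\label{c0}
\end{gather}
Inserting the difference of these two cases into Eq.~(\ref{delta}) converts the
smooth cone prediction for two photons and two jets to the fixed cone.

The new terms are suppressed by $\eg$, but their coefficients are large. At the
value $\eg=0.05$ of Ref.~\cite{ggh}, the formulas give $c_1=-23.3$ and
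$c_0=-82.3$. An example free of fragmentation functions is the change of
$F_q^{(1)}$ when $\eg$ is raised from $0.05$ to $0.1$ with $E=\eg t$. We take the
weight $z^4$ to represent a falling spectrum, for which $\int z^4P=4/15$ and
$\int z^4J_{qq}=-13.29\,C_F$. In units of $a_qC_F$, the leading-power term changes
by $+0.61$ and the new terms by $-1.26$. The leading-power approximation therefore
has the wrong sign for this moment at $\mu=Rp_T$.

For $E=\eg t$ the result also has a form that is independent of the factorization
scheme. The functions $J_{qq}$ and $J_{qg}$ are the one-loop semi-inclusive jet
functions for an anti-$k_T$ jet of radius $R$ that contains the quark, apart from
a term $C_F(\frac{13}2-\frac{2\pi^2}3)\delta(\bar z)$ in the quark
channel~\cite{krv}. Since $B=0$, the terms linear in $\eg$ from a given photon
combine to
\begin{equation}
\sum_{q,\bar q}a_q\,\eg\left[1+a_sC_F\Big(-L^2+3L-\frac{25}2-\frac{5\pi^2}9
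+\frac{7\pi}{\sqrt3}\Big)\right]d\sigma_q .
\end{equation}
Here $d\sigma_q$ is the cross section, through NLO, in which that photon is
replaced by a quark jet of the same momentum. For $\eg=0.05$ and $\alpha_s=0.15$
the square bracket is $1-0.74$. The lowest-order probability for a quark jet to
pass as an isolated photon is thus strongly modified, which suggests that the
logarithms of $\eg$ in this term should be resummed.

We have determined the isolation dependence of photon pair production with two
jets one order beyond the existing calculations of this process, and one power of
$\eg$ beyond the known NNLO conversion. Equation~(\ref{main}) is process
independent and applies equally with three jets. It does not give the complete NNLO
cross section, whose profile-independent part still needs the two-loop amplitudes,
and we have not carried out the numerical convolution in Eq.~(\ref{delta}). Power
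corrections in $R$ are neglected. They may matter for the cuts of
Ref.~\cite{ggh}, where $R=0.4$ is close to the photon--jet separation of $0.5$. At
NLO they can be restored from tree-level matrix elements~\cite{cfgp,bfx}, while at
NNLO they remain to be computed.

\end{document}
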